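\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcounter{mainthm}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{main}[mainthm]{Theorem}
\newtheorem{conje}[mainthm]{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
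\newcommand{\fa}{\mathfrak{a}}
\newcommand{\iu}{\mathtt{i}}
\newcommand{\hGamma}{\widehat{\Gamma}}
\newcommand{\tOmega}{\widetilde{\Omega}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ver}{\mathrm{vert}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Gamma Conjecture for fibred threefolds]{The Gamma Conjecture for fibred Calabi--Yau threefolds: a modular approach to periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Calabi--Yau threefold with a genus-one fibration, we trace the value $\zeta(3)$ in the Gamma class to the constant term of an Eisenstein series. This proves the Gamma Conjecture, with rational coefficients, for every Hodge-theoretic mirror of such a threefold, provided that its genus-zero Gromov--Witten invariants do not all vanish. No toric structure and no equations for the mirror are needed. We also show that the truth of the conjecture for a threefold is independent of the choice of mirror, and is unchanged by flops and conifold transitions.
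\end{abstract}

\maketitle

\section{Introduction}

\subsection{The constant term of an Eisenstein series}

Let $\sigma$ lie in the upper half-plane and put $v=\Im\sigma$. The series
\[
\cE(\sigma)=\sum_{(m,n)\neq(0,0)}\frac{v^2}{|m\sigma+n|^4}
=2\zeta(4)\,v^2+\frac{\pi\zeta(3)}{v}+O(e^{-2\pi v})
\]
is invariant under $\SL_2(\Z)$. If we alter the coefficient of $1/v$ and nothing else, the result is not invariant under any subgroup of finite index. So the number $\zeta(3)$ is determined by modularity and by the other terms of the expansion.

We show that the same mechanism puts $\zeta(3)$ into periods. When a Calabi--Yau threefold is fibred in curves of genus one, the Hodge norm on its mirror degenerates to a combination of series like $\cE$. Their exponentially small terms count rational curves in the fibres, and these counts determine the Euler number. The norm is single-valued, and this fixes the remaining coefficient.

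\subsection{Zeta values in mirror periods}

The Gamma class of a complex manifold $X$ with Chern roots $x_i$ is $\hGamma_X=\prod_i\Gamma(1+x_i)$. For a Calabi--Yau threefold it equals $1-\zeta(2)c_2-\zeta(3)c_3$. Abouzaid, Ganatra, Iritani and Sheridan \cite[Conjecture A]{AGIS} gave the following form to a conjecture of Hosono \cite{Hosono}.

\begin{conje}[Gamma Conjecture]\label{conje:gamma}
Let $\{Z_t\}$ be a family mirror to a Calabi--Yau manifold $(X,\omega)$. The coordinate $t$ and the volume form $\Omega_t$ can be normalized so that, whenever a Lagrangian cycle $C_t\subset Z_t$ is mirror to a coherent sheaf $E$,
\[
\int_{C_t}\Omega_t=\int_Xt^{-\omega}\cdot\hGamma_X\cdot(2\pi\iu)^{\deg/2}\ch(E)+O(t^\epsilon)
\]
for some $\epsilon>0$, as $t\to0$ in a sector.
\end{conje}

The first case is the computation for the quintic by Candelas, de la Ossa, Green and Parkes \cite{CdOGP}. Iritani \cite{Iritani:periods} treated nef complete intersections in toric orbifolds. The main theorem of \cite{AGIS} proves the conjecture by tropical methods for ambient line bundles on Batyrev mirror pairs, and Yamamoto \cite{Y1,Y2} extended that computation to other hypersurfaces, forms and cycles. Iritani \cite{Iritani:Fano} showed how to pass from a Fano manifold to its anticanonical sections; on the Fano side, see Chow \cite{Chow} for flag varieties. Further threefolds were checked numerically by van Enckevort and van Straten \cite{vEvS}.

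All of these arguments start from explicit equations for the mirror or for its Picard--Fuchs operator. Here we take the hypothesis of Conjecture \ref{conje:gamma} at face value. We assume only that the periods of some algebraic family reproduce the genus-zero Gromov--Witten invariants of $X$.

\subsection{The Gamma Conjecture for threefolds}\label{subsec:results}

A \emph{Calabi--Yau threefold} is a smooth projective threefold $X$ with trivial canonical bundle and $H^1(X,\cO_X)=0$. We write $\chi(X)$ for its Euler number and $r=b_2(X)$. Curve classes are taken modulo torsion and are regarded as elements of $H^4(X,\Q)$. The genus-zero Gromov--Witten invariants $N_\beta$ and Gopakumar--Vafa invariants $n_\beta$ are related by $\sum_{\beta>0}N_\beta q^\beta=\sum_{\beta>0}n_\beta\Li_3(q^\beta)$. We shall use the condition
\begin{equation}\label{eq:star}
N_\beta\neq0\quad\text{for some }\beta>0.\tag{$*$}
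\end{equation}

For $\tau\in H^2(X,\C)$ put $q^\beta=e^{2\pi\iu\tau\cdot\beta}$ and
\[
\phi(\tau)=\frac1{(2\pi\iu)^3}\Bigl(\sum_{\beta>0}N_\beta q^\beta-\frac{\chi(X)\zeta(3)}2\Bigr),\qquad
\cF(\tau)=\frac{\tau^3}6+\phi(\tau).
\]
Let $\cD$ be the interior of the set where $\Im\tau$ is ample and the series converges absolutely. It is a convex tube. For $\delta\in\C$ we define a function with values in $U=H^{\ev}(X,\C)$ by
\[
\Pi_\delta(\tau)=e^{-\tau}\bigl(1+d\phi+2(\phi+\delta)\,\pt\bigr),
\]
where $d\phi\in H^2(X)^\vee=H^4(X)$. In rational coordinates its components are, up to sign,
\begin{equation}\label{eq:components}
1,\qquad \tau_i,\qquad \partial_i\cF,\qquad 2\cF+2\delta-\textstyle\sum_i\tau_i\partial_i\cF .
\end{equation}
These $2r+2$ functions are linearly independent. Let $\cP_\delta$ be their $\Q$-span. Their $\C$-span does not depend on $\delta$, and $\cP_\delta=\cP_{\delta'}$ exactly when $\delta-\delta'\in\Q$. The \emph{central charge} of $E\in K(X)$ is
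\[
\cZ(E)=(2\pi\iu)^3\int_X\Pi_0(\tau)\cdot\ch(E)\sqrt{\td_X}.
\]
The central charges span $(2\pi\iu)^3\cP_0$ over $\Q$. If $\omega$ is any K\"ahler class and $2\pi\iu\tau=\omega\log t$, then
\begin{equation}\label{eq:asymp}
\cZ(E)=\int_Xt^{-\omega}\cdot\hGamma_X\cdot(2\pi\iu)^{\deg/2}\ch(E)+O(t^m\log t),\qquad m=\min\{\omega\cdot\beta:N_\beta\ne0\}.
\end{equation}

\begin{defn}\label{def:mirror}
Let $\bH$ be a polarized integral variation of Hodge structure of weight $3$, with Hodge numbers $(1,r,r,1)$, on a smooth connected quasi-projective variety $S$. Let $W\subset S$ be a ball, $\Omega$ a holomorphic generator of $\bH^{3,0}$ over $W$, and $\tau\colon W\to\cD$ a holomorphic submersion. Let $\cR$ be the $\Q$-vector space of periods of $\Omega$ over rational cycles. These data form a \emph{mirror} of $X$ if:
\begin{itemize}
\item[(M1)] $\cR$ has the same $\C$-span as the functions \eqref{eq:components};
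\item[(M2)] $\cR$ contains $1,\tau_1,\dots,\tau_r$.
\end{itemize}
We say that \emph{the Gamma Conjecture holds} for this mirror if $\cR=\cP_0$.
\end{defn}

Condition (M1) is the enumerative prediction of mirror symmetry, and (M2) says that the $\tau_i$ are canonical coordinates. Neither involves $\chi(X)$ or $\zeta(3)$. A Calabi--Yau threefold $Z$ which is mirror to $X$ in the Hodge-theoretic sense of Morrison \cite{Morrison} gives a mirror in our sense, with $\bH=H^3(Z)$ and with $S$ open in a Hilbert scheme.

To recover Conjecture \ref{conje:gamma} we must say which cycle belongs to which sheaf. A \emph{correspondence} is a homomorphism $C$ from $K(X)$ to the space of rational cycles such that:
\begin{itemize}
\item[(C1)] the intersection form pulls back to a non-zero multiple of the Euler form;
\item[(C2)] for each line bundle $L$, the period over $C(E\otimes L)$ at $\tau$ equals the period over $C(E)$ at $\tau-c_1(L)$;
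\item[(C3)] the period of $\Omega$ over $C(\cO_x)$ is $1$, and that of $(2\pi\iu)^3\Omega$ over $C(\cO_X)$ is real when $\tau$ is imaginary.
\end{itemize}
The first two conditions are expected from homological mirror symmetry. The third is expected because a point is mirror to a torus fibre and $\cO_X$ is mirror to a real locus, as in \cite{AGIS}.

\begin{prop}\label{prop:corr}
Assume \eqref{eq:star}. If the Gamma Conjecture holds for a mirror of $X$, then there is exactly one correspondence, and $\int_{C(E)}(2\pi\iu)^3\Omega=\cZ(E)$ for all $E$. By \eqref{eq:asymp}, the formula of Conjecture \ref{conje:gamma} then holds for every coherent sheaf and every K\"ahler class.
\end{prop}

A \emph{genus-one fibration} of $X$ is a morphism with connected fibres onto a normal projective surface. We impose no condition on its singular fibres and do not ask for a section.

\begin{main}[Gamma Conjecture for genus-one fibrations]\label{thm:fibred}
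Let $X$ be a Calabi--Yau threefold satisfying \eqref{eq:star}, birational to a Calabi--Yau threefold with a genus-one fibration. Then the Gamma Conjecture holds for every mirror of $X$.
\end{main}

For such $X$, condition \eqref{eq:star} is automatic when $\chi(X)\neq0$, by Theorem \ref{thm:periodic} below. A \emph{conifold smoothing} of $X$ is obtained by contracting disjoint $(-1,-1)$-curves to the nodes of a projective threefold and then smoothing that threefold.

\begin{main}[Gamma Conjecture under transitions]\label{thm:web}
Let $X'$ be obtained from $X$ by a sequence of flops and conifold smoothings, and suppose that $X'$ satisfies \eqref{eq:star}. If $X$ has a mirror, then so does $X'$. If the Gamma Conjecture holds for one mirror of $X$ or of $X'$, and $X$ has a mirror, then it holds for all mirrors of both.
\end{main}

\begin{rmk}
The statement one would like is that the conjecture holds for every mirror of every Calabi--Yau manifold, and we fall short of it. We work only in dimension three. Threefolds with no genus-one fibration are reached only through Theorem \ref{thm:web}. Our cycles are rational, whereas those of \cite{AGIS} are explicit and integral. This last loss is unavoidable under Definition \ref{def:mirror}, which is insensitive to isogeny.
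\end{rmk}

\subsection{Proofs of Theorems \ref{thm:fibred} and \ref{thm:web}}

We first reduce the conjecture to the vanishing of one number attached to $X$.

\begin{thm}\label{thm:defect}
Suppose that $X$ satisfies \eqref{eq:star} and has a mirror. There is a unique $\delta(X)\in\iu\R$ such that $\cR=\cP_{\delta(X)}$ for every mirror of $X$.
\end{thm}

We call $\delta(X)$ the \emph{defect}. The Euler number enters through the next result. Extend the Gopakumar--Vafa invariants to all classes by
\begin{equation}\label{eq:extend}
n_0=-\chi(X),\qquad n_{-\beta}=n_\beta\quad(\beta>0),
\end{equation}
and by zero on the remaining classes. A class is \emph{vertical} if it is an integral combination of curves contained in fibres. A genus-one fibration is \emph{equidimensional} if all its fibres are curves.

\begin{thm}\label{thm:periodic}
Let $X$ have an equidimensional genus-one fibration with fibre class $F$. Then $n_{\beta+2F}=n_\beta$ for every vertical class $\beta$. In particular $n_{2F}=-\chi(X)$.
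\end{thm}

\begin{thm}\label{thm:vanish}
If in addition $X$ satisfies \eqref{eq:star} and has a mirror, then $\delta(X)=0$.
\end{thm}

\begin{thm}\label{thm:transition}
Let $X'$ be a flop or a conifold smoothing of $X$, and suppose that $X'$ satisfies \eqref{eq:star}. Then so does $X$. If $X$ has a mirror, then $X'$ has a mirror and $\delta(X')=\delta(X)$.
\end{thm}

Theorems \ref{thm:defect} and \ref{thm:transition} give Theorem \ref{thm:web}. A threefold as in Theorem \ref{thm:fibred} is connected by flops to one with an equidimensional fibration (Lemma \ref{lem:equidim}). Hence Theorem \ref{thm:fibred} follows from Theorems \ref{thm:vanish} and \ref{thm:transition}.

\begin{rm k}
\end{rm k}
\begin{rmk}
Several ingredients have precedents. The number $\delta$ is an extension class of the limit mixed Hodge structure, studied for the quintic by Green, Griffiths and Kerr \cite{GGK}. The modular symmetry of mirrors of elliptic threefolds goes back to Candelas, Font, Katz and Morrison \cite{CFKM}. Periodicity of fibre invariants is familiar in physics (see Cota, Klemm and Schimannek \cite{CKS}), and was derived from Fourier--Mukai transforms in special cases by Toda \cite{Toda}; see also Oberdieck and Shen \cite{OS}. Harvey and Moore \cite{HM} found $\chi\zeta(3)$ in the expansion of an automorphic function, in the setting of K3 fibrations. Continuation across flops is explained in \cite{Morrison}, and Lee, Lin and Wang \cite{LLW} compare the quantum connections on the two sides of a conifold transition.
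\end{rmk}

\subsection{Plan}

Section \ref{sec:disc} works out an example and describes the range of the results. Theorems \ref{thm:defect}, \ref{thm:periodic}, \ref{thm:vanish} and \ref{thm:transition} are proved in Sections \ref{sec:defect}, \ref{sec:periodic}, \ref{sec:vanish} and \ref{sec:transition}. Proposition \ref{prop:corr} is proved in Section \ref{subsec:corr}.

\section{Discussion and examples}\label{sec:disc}

\subsection{The Weierstrass fibration over the plane}

Let $X$ be a smooth Weierstrass fibration over $\bP^2$. It has $\chi(X)=-540$ and $n_{kF}=540$ for $k>0$. In the basis of nef generators, the cube of $y=\Im\tau$ is $9y_1^3+9y_1^2y_2+3y_1y_2^2$, where $y_1=y\cdot F$ \cite{CFKM}. Put $\sigma=\tau\cdot F$, and let $y_2\to\infty$, so that only vertical curves contribute. If the periods form the space $\cP_\delta$, then by \eqref{eq:kronecker} and \eqref{eq:norm} below the Hodge norm of $\Omega$ becomes a constant multiple of
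\[
y_1\left[\Bigl(y_2+\frac32y_1\Bigr)^2+\frac{540}{16\pi^4}\,\cE(\sigma)+\frac{\Im\delta}{y_1}\right].
\]
The three parts of $\cE$ have three different sources. Its leading term comes from the cubic form, since $540\cdot2\zeta(4)/16\pi^4=3/4$. Its exponentially small terms come from rational curves. Its term in $\zeta(3)$ comes from the Gamma class. Invariance under monodromy leaves no room for $\Im\delta$.

\subsection{The range of the results}

Genus-one fibrations are very common among the known Calabi--Yau threefolds. Huang and Taylor \cite{HT} found that all but $29{,}223$ of the roughly $474$ million reflexive $4$-polytopes contain a reflexive polygon, which is the toric criterion for such a fibration on a birational model. Theorem \ref{thm:fibred} applies equally to threefolds with no toric description.

Theorem \ref{thm:web} can be used in both directions. A simply connected Batyrev threefold whose second cohomology is spanned by toric divisors has a mirror for which the Gamma Conjecture holds \cite{Iritani:periods}. Going down, the same is true of all its birational models and of their iterated conifold smoothings, subject to \eqref{eq:star}. No mirror has to be assumed for these. Many such smoothings were found by Batyrev and Kreuzer \cite{BK}. Going up, the conjecture holds for every mirror of any threefold from which one can descend to the quintic, or to a fibred threefold satisfying \eqref{eq:star}.

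\section{Proof of Theorem \ref{thm:defect}}\label{sec:defect}

A mirror is matched with $X$ only over a small ball. We show that algebraic functions on $S$ can be reconstructed from $\Pi_0$. This spreads the matching to every region to which $\Pi_0$ continues. We assume \eqref{eq:star} throughout the section.

\subsection{Setup}

Fix a mirror. After replacing $S$ by a subvariety, $\tau$ identifies $W$ with an open subset of $\cD$. After passing to a finite \'etale cover, the Zariski closure $G$ of the monodromy group is connected, and the monodromy is trivial modulo $3$. Local monodromies at infinity are then unipotent. These operations do not change $\cR$, and neither does shrinking $S$ or $W$.

By (M1) there is a flat identification of $\bH_\C$ with $U$ over $W$ which takes $\Omega$ to $\Pi:=\Pi_0$. We extend it to the universal cover of $S$. For $u\in U$ we write $u_k$ for the component in $H^{2k}$, and $u^\vee=\sum(-1)^ku_k$. By hard Lefschetz, the ring $U$ is generated by $H^2$.

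We use three standard facts.
\begin{itemize}
\item[(H1)] The connection and the subbundle $\bH^{3,0}$ are algebraic \cite{Schmid}.
\item[(H2)] $G$ acts irreducibly on $U$. Indeed $\bH_\C$ is a direct sum of irreducible complex variations \cite[Proposition 1.13]{Deligne}. The line $\bH^{3,0}$ lies in one of them, and the values of $\Pi$ span $U$.
\item[(H3)] The operator acting by $p$ on $\bH^{p,3-p}$ lies in $\Lie G+\C$. Indeed it normalizes the semisimple algebra $\Lie G$ \cite{Andre}, and (H2) applies.
\end{itemize}

\subsection{Absence of symmetries}

The map $\Pi$ embeds $\cD$ in $\bP(U)$. Let $\fa\subset\mathfrak{sl}(U)$ be the Lie algebra of projective vector fields tangent to the image. Thus $a\in\fa$ when $a\Pi$ lies everywhere in the span of $\Pi$ and its first derivatives.

\begin{lem}\label{lem:nosym}
We have $\fa=0$.
\end{lem}
\begin{proof}
Put $u(\tau)=e^\tau\Pi=1+d\phi+2\phi\,\pt$. Suppose first that $a\in\fa$ commutes with cup product by $H^2$. Then it is cup product by a class $a_1+a_2+a_3$. Write $a\Pi=f\Pi+\partial_\xi\Pi$. The components in degrees $0$ and $2$ give $f=0$ and $\xi=-a_1$, and what remains is $a_2+a_3=\partial_\xi u$. The right side is a series in the $q^\beta$ without constant term, so both sides vanish. Therefore
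\begin{equation}\label{eq:commuting}
a\in H^2,\qquad\text{and}\qquad a\cdot\beta=0\ \text{ whenever }N_\beta\neq0 .
\end{equation}

Now suppose $\fa\ne0$. Tangency persists under analytic continuation, so $G$ normalizes $\fa$. By Lie's theorem the radical of $\fa$ has a non-zero weight space. The connected group $G$ preserves it, so the radical acts by scalars and is zero. For the same reason $U$ is an isotypic $\fa$-module. So $U=U'\otimes U''$, where $\fa$ acts irreducibly on $U'$ and $\dim U'\geq2$. The normalizer of $\fa$ in $\mathfrak{gl}(U)$ is $\fa\oplus\mathfrak{gl}(U'')$.

This normalizer contains $H^2$, because $\Pi(\tau+h)=e^{-h}\Pi(\tau)$ for integral $h$. Decompose $h\in H^2$ as $h'+h''$ accordingly. Each $h'$ commutes with $H^2$, so it satisfies \eqref{eq:commuting}. The normalizer also contains the operator in (H3), and a one-dimensional eigenspace of such an operator is spanned by a pure tensor. Hence $\Pi(\tau)$ and $u(\tau)$ are pure tensors, on $W$ and so on all of $\cD$.

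Take a general real ample class $\omega$. Let $\beta$ be the unique class of least $\omega$-degree with $N_\beta\neq0$. Along $\tau=\iu\lambda\omega$, as $\lambda\to\infty$,
\[
u(\tau)=u_\infty+N_\beta q^\beta w+o(q^\beta),\qquad u_\infty\in1+\C\,\pt,\qquad
w=\frac{\beta}{(2\pi\iu)^2}+\frac{2\,\pt}{(2\pi\iu)^3}.
\]
Thus $u_\infty=x\otimes y$ is pure, and $w$ lies in the tangent space $U'\otimes y+x\otimes U''$ to the cone of pure tensors. The vector $u_\infty$ generates $U$ under $H^2$, so $x$ generates $U'$ under the $h'$. Hence $\omega'x\neq0$. But $\omega'w=0$ by \eqref{eq:commuting}. This forces $w=x_1\otimes y$ with $\omega'x_1=0$.

Let $j$ and $k$ be the largest integers with $\omega'^jx\neq0$ and $\omega''^ky\neq0$. From $\omega^3u_\infty\neq0=\omega^4u_\infty$ we get $j+k=3$. From $\omega w\neq0=\omega^2w$ we get $k=1$. Both $\omega w=x_1\otimes\omega''y$ and $\omega^3u_\infty=3\omega'^2x\otimes\omega''y$ are multiples of $\pt$. So $w$ is a multiple of $\omega'^2u_\infty$, which lies in $H^4$. This contradicts $w_3\neq0$.
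\end{proof}

\subsection{Analytic continuation of the mirror map}

Consider the variety of $k$-jets of $r$-dimensional submanifolds of $\bP(U)$. Let $\cJ_k$ be the Zariski closure in it of the $\PGL(U)$-orbits of the jets of $\Pi(\cD)$. It is irreducible and depends only on $X$.

\begin{lem}\label{lem:invariants}
For large $k$ there are $r$ algebraically independent $\PGL(U)$-invariant rational functions on $\cJ_k$. For every mirror, their values $f_1,\dots,f_r$ on the jets of $\Pi$ are algebraically independent rational functions on $S$.
\end{lem}
\begin{proof}
Fix $\tau\in\cD$, and consider the differential at $(1,\tau)$ of the map $\PGL(U)\times\cD\to\cJ_k$. If $(a,\xi)$ is in its kernel, then the component of the vector field $a$ normal to $\Pi(\cD)$ vanishes to order $k-1$ at $\Pi(\tau)$. The spaces of such $a$ decrease with $k$, and their intersection is $\fa=0$. So the differential is injective for large $k$, and $\dim\cJ_k\geq\dim\PGL(U)+r$. By Rosenlicht's theorem \cite{Rosenlicht}, the transcendence degree of the field of invariants is the codimension of a general orbit. This is at least $r$.

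By (H1), the jet of the period map at $s\in S$, written in an algebraic frame of $\bH_s$, depends rationally on $s$. It differs from the jet of $\Pi$ by an element of $\PGL(U)$. So the $f_i$ are rational on $S$. They are independent because the orbits of these jets are dense in $\cJ_k$.
\end{proof}

By a \emph{continuation} of $\Pi$ we mean a connected complex $r$-manifold $\cM$ with a multivalued holomorphic map to $U$, again written $\Pi$, with two properties. Its branches differ by constant linear maps. One branch is the original $\Pi$ on an open set identified with an open subset of $\cD$.

\begin{lem}\label{lem:continue}
Let $\cM$ be a continuation. There is a finite connected covering $\cM'$ of the complement of a proper analytic subset of $\cM$, and a local biholomorphism $g\colon\cM'\to S$, such that $g^*\bH^{3,0}$ is spanned by $\Pi$ in a multivalued flat trivialization. On the initial branch, the rational periods of $\Pi$ form the space $\cR$.
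\end{lem}
\begin{proof}
Shrink $S$ so that $f=(f_1,\dots,f_r)$ is a finite \'etale map onto a Zariski open set $V\subset\C^r$. Being projective invariants, the $f_i$ are also single-valued meromorphic functions on $\cM$. Let $\cM^\circ$ be the open set where they define a local biholomorphism to $V$.

If the initial open set meets $W$, let $\cM'$ be the component of $\cM^\circ\times_VS$ containing a piece of the graph of the given identification. The assertion then follows by analytic continuation. In general, first apply this case to $\cM=\cD$, where $\Pi$ is single-valued. That moves $W$ into any given open subset of $\cD$ without changing $\cR$.
\end{proof}

\subsection{End of the proof}\label{subsec:enddefect}

Let $A_\Q\subset U$ be the set of classes $\alpha$ with $\int_X\Pi\alpha\in\cR$. It is a $\Q$-form of $U$, and it contains $H^4(X,\Q)\oplus H^6(X,\Q)$ by (M2).

Apply Lemma \ref{lem:continue} to $\cD/H^2(X,\Z)$. For $h$ in a subgroup of finite index, some scalar multiple of $e^h$ is a monodromy transformation. It preserves the polarization $Q$, and $e^h$ is unipotent, so the scalar is $\pm1$. Taking logarithms, we see that $A_\Q$ is a module over $H^{\ev}(X,\Q)$, and that $Q(u,u')=\ell(u^\vee u')$ for a linear form $\ell$. Skew-symmetry makes $\ell$ vanish on $H^0$ and $H^4$. The relation $Q(\Pi,\partial_h\Pi)=0$, in the limit $q^\beta\to0$, makes it vanish on $H^2$. Hence
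\begin{equation}\label{eq:pairing}
Q(u,u')\ \text{ is a constant multiple of }\int_Xu^\vee u',
\end{equation}
and the same holds for the dual form on $A_\Q$.

Choose $\alpha\in A_\Q$ with $\alpha_0\neq0$. Multiplying it by $H^6(X,\Q)$ and $H^4(X,\Q)$ shows that $\alpha_0$ and $\alpha_1$ are rational. So we can arrange $\alpha_0=1$ and $\alpha_1=0$. For rational $h$, the pairings of $\alpha$ with $h\alpha$ and with $\pt$ are rational, and their ratio is $2h\cdot\alpha_2$. So $\alpha_2$ is rational, and we can arrange $\alpha=1+2\delta\,\pt$. Then $A_\Q=\alpha\cdot H^{\ev}(X,\Q)$, which says that $\cR=\cP_\delta$.

Next take two mirrors, with period spaces $\cP_{\delta_1}$ and $\cP_{\delta_2}$. By Lemma \ref{lem:continue} we may assume that their balls are the same subset of $\cD$. By Lemma \ref{lem:invariants}, Zariski open subsets of their bases have a common finite \'etale cover compatible with this identification. The two maps from its universal cover to $\bP(U)$ agree, so the two monodromy representations agree up to scalars.

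By (H2), some loop takes the cycle $\pt\in A_\Q$ to a cycle with non-zero component in $H^0$. We get two proportional cycles, one rational for each mirror. Their components in $H^0$ are rational, so the ratio is rational. Thus $\cP_{\delta_1}\cap\cP_{\delta_2}$ contains a function involving the last entry of \eqref{eq:components}. This gives $\delta_1-\delta_2\in\Q$.

Finally, $\cF(-\bar\tau)=-\overline{\cF(\tau)}$. So the complex conjugate of a mirror with periods $\cP_\delta$, equipped with the map $-\bar\tau$, is a mirror with periods $\cP_{-\bar\delta}$. Hence $\delta+\bar\delta\in\Q$, and the class of $\delta$ modulo $\Q$ has a unique imaginary representative. This proves Theorem \ref{thm:defect}. \qed

\subsection{Proof of Proposition \ref{prop:corr}}\label{subsec:corr}

Write $\nu(E)=\ch(E)\sqrt{\td_X}$, so that the Euler form is $\int_X\nu(E)^\vee\nu(E')$. For imaginary $\tau$ we have $\overline\Pi=\Pi^\vee$. So for a rational class $\alpha$, the function $(2\pi\iu)^3\int_X\Pi\alpha$ is real there exactly when $\alpha=\alpha^\vee$. Together with \eqref{eq:pairing}, this shows that the cycles with periods $\int_X\Pi\,\nu(E)$ form a correspondence.

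Conversely, let $C$ be a correspondence. Write the period over $C(\cO_X)$ as $\int_X\Pi\,\nu(\cO_X)\alpha$ with $\alpha$ rational. By (C2), the period over $C(E)$ is $\int_X\Pi\,\nu(E)\alpha$ whenever $E$ is a combination of line bundles. Such $E$ span the numerical $K$-group over $\Q$, so by (C1) their images span all cycles. Then (C1) shows that $C$ kills numerically trivial classes, and the formula holds for all $E$.

Now (C3) gives $\alpha_0=1$ and $\alpha=\alpha^\vee$, while (C1) and \eqref{eq:pairing} give $\alpha^\vee\alpha=1$. Hence $\alpha=1$. \qed

\subsection{Boundary divisors}

From now on we put $\delta=\delta(X)$ and multiply the identification $\bH_\C\cong U$ by $1+2\delta\,\pt$. Thus $\bH_\Q=H^{\ev}(X,\Q)$, and $\Omega$ corresponds to $\Pi:=\Pi_\delta$. Formula \eqref{eq:pairing} still holds. The next lemma turns a degeneration of $\Pi$ into an algebraic divisor at infinity.

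\begin{lem}\label{lem:boundary}
Let $\cM=\Delta^*\times\Delta^{r-1}$, with coordinates $(x,w)$, be a continuation on which $\exp(-N\log x/2\pi\iu)\Pi$ extends holomorphically to $\Delta^r$. Here $N\neq0$ is a nilpotent operator with image in $H^{>0}$. Then there are a smooth compactification $\overline S$ of a Zariski open subset of $S$, and a boundary divisor $D$, with the following properties.
\begin{itemize}
\item[(a)] After extracting a root of $x$, the map $g$ extends holomorphically to a neighbourhood of some point $(0,w_0)$. It takes $\{x=0\}$ into $D$, and $p=g(0,w_0)$ is a smooth point of the boundary.
\item[(b)] Let $s$ be a local equation of $D$. For some $c>0$, the line $\bH^{3,0}$ is spanned near $p$ by $\Omega=\exp(cN\log s/2\pi\iu)\tOmega$, where $\tOmega$ is holomorphic and $\tOmega_0=1$. The local monodromy is $e^{cN}$, and $g^*\Omega=\Pi$.
\end{itemize}
\end{lem}
\begin{proof}
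Up to the action of $\PGL(U)$, the jets of $\Pi$ are meromorphic on $\Delta^r$. Hence so are the $f_i$. Near a general point of $\{x=0\}$, the covering in Lemma \ref{lem:continue} therefore just extracts a root $x^{1/e}$. Rational functions on $S$ are algebraic over $\C(f_1,\dots,f_r)$. So $g$ is meromorphic as a map to any smooth projective model $\overline S$, and is holomorphic at a general point of $\{x=0\}$.

Let $D$ be the Zariski closure of $g(\{x=0\})$. It lies in the boundary because $N\neq0$. If it has codimension at least two, blow it up and resolve singularities away from its generic point. This lowers the order of vanishing of the Jacobian of $g$ along $\{x=0\}$. So after finitely many steps $D$ is a divisor, which proves (a).

Locally $s\circ g$ is a unit times $x^{m/e}$ with $m>0$. The $m$th power of the local monodromy around $D$ is unipotent and is proportional to $e^{eN}$. So the local monodromy is $e^{cN}$ with $c=e/m$. By the nilpotent orbit theorem \cite{Schmid}, the line $\exp(-cN\log s/2\pi\iu)\bH^{3,0}$ extends holomorphically across $D$. Its pull-back by $g$ is spanned by a holomorphic vector whose component in $H^0$ is $1$. Hence it has a generator $\tOmega$ near $p$ with $\tOmega_0=1$.
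\end{proof}

Let $D^\circ$ be the part of $D$ along which the boundary is smooth. We recall what Schmid's theorems \cite{Schmid} say there. The vector $\tOmega|_D$ continues along $D^\circ$, and is well defined up to scalars, $\exp(\C N)$ and monodromy. This monodromy preserves a lattice and $Q$, and commutes with $N$. The limit Hodge filtrations define mixed Hodge structures with constant Hodge numbers. The graded pieces of the weight filtration of $N$ are polarizable variations of Hodge structure on $D^\circ$.

\section{Proof of Theorem \ref{thm:periodic}}\label{sec:periodic}

We express $n_\beta$ as a count of sheaves, and then apply a Fourier--Mukai transform along the fibres.

\subsection{Counting one-dimensional sheaves}

The \emph{class} of a sheaf of dimension at most one is the pair $(\beta,m)$ formed by its curve class and its holomorphic Euler characteristic. For a polarization $\omega$, its slope is $m/(\omega\cdot\beta)$, which is $+\infty$ when $\beta=0$. We write $e(M)$ for the Euler characteristic of a scheme $M$ weighted by the Behrend function.

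The following was conjectured by Katz \cite{Katz} for $m=1$. Toda \cite[Section 6]{Toda} reduced it to statements that have since been proved, and we recall the argument.

\begin{prop}\label{prop:katz}
Let $(\beta,m)$ be a class on a polarized Calabi--Yau threefold, with $\beta>0$. Suppose that it is not of the form $k(\beta',m')$ with $k>1$ and $\beta'$ effective. Suppose also that every semistable sheaf of this class is stable. Then their moduli space $M$ has $e(M)=n_\beta$.
\end{prop}
\begin{proof}
Let $DT_{m,\beta}$ be the invariant of Joyce and Song \cite{JS}. It is independent of the polarization and periodic in $m$, and it equals $e(M)$ when there are no strictly semistable sheaves. Let $L_\beta$ be the coefficient of $q^\beta$ in the logarithm of the stable pairs series, with box-counting variable $-z$. The product formula of Toda and Bridgeland \cite{Toda,Bridgeland} says that
\[
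L_\beta=-\sum_{m>0}m\,DT_{m,\beta}\,z^m+(\text{a Laurent polynomial in }z).
\]
By Pardon's proof of the MNOP conjecture \cite{Pardon}, the rational function $L_\beta$ becomes the connected Gromov--Witten series of class $\beta$ under $z=e^{\iu u}$. In terms of the Gopakumar--Vafa invariants of all genera, with $n_{0,\beta}=n_\beta$, this reads
\[
L_\beta=\sum_{k\mid\beta}\sum_{g\geq0}\frac{n_{g,\beta/k}}k\,(2-z^k-z^{-k})^{g-1}.
\]
The sum is finite by Doan, Ionel and Walpuski \cite{DIW}, so the terms with $g>0$ form a Laurent polynomial. Comparing coefficients of $z^m$ for large $m$ gives $DT_{m,\beta}=\sum_{k\mid(\beta,m)}n_{\beta/k}/k^2$. By periodicity this holds for all $m$.
\end{proof}

Fix an integral polarization $\omega$ on $X$, and a pair $\gamma=(\beta,m)$ with $\gcd(\omega\cdot\beta,m)=1$. At most one of $\pm\gamma$ is the class of a sheaf, and semistable sheaves of that class are stable. Let $M(\gamma)$ be their moduli space. With the conventions \eqref{eq:extend},
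\begin{equation}\label{eq:count}
e(M(\gamma))=n_\beta .
\end{equation}
For $\beta\neq0$ this is Proposition \ref{prop:katz}, or else both sides vanish. For $\beta=0$ we have $M(\gamma)=X$, whose Behrend function is $-1$.

\subsection{The dual fibration}

Let $\pi\colon X\to B$ be the equidimensional fibration, and put $\gamma_0=(F,1)$. The space $M(\gamma_0)$ is a fine projective moduli space. Let $Y$ be its irreducible component containing the line bundles of degree one on smooth fibres. It has dimension three.

The sheaf $P_y$ given by $y\in Y$ is supported on a single fibre. This defines a surjective map $\check\pi\colon Y\to B$ with closed graph. Since $Y$ is irreducible, only finitely many fibres of $\check\pi$ can have dimension two. So the pairs $(y,y')$ with $\Ext^*(P_y,P_{y'})\neq0$, which satisfy $\check\pi(y)=\check\pi(y')$, form a set of dimension at most four.

We now use the criterion of Bridgeland and Maciocia \cite[Section 6]{BM}. It concerns an $n$-dimensional irreducible component of a fine projective moduli space of stable sheaves on a smooth projective $n$-fold with trivial canonical bundle. If the pairs with non-zero $\Ext^*$ form a set of dimension at most $n+1$, then the component is smooth and the universal sheaf induces a derived equivalence.

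So $Y$ is smooth, $\check\pi$ is a morphism, and there is an equivalence
\[
\Psi\colon D^b(X)\to D^b(Y),\qquad \Psi(P_y)=\cO_y .
\]
It matches objects supported over any given finite subset of $B$. The Serre functor and the first Hochschild cohomology are derived invariants, so $Y$ is a Calabi--Yau threefold.

The fibres of $\check\pi$ are curves. Indeed, suppose that one contains a surface $\Sigma$, and let $C$ be the intersection of $\Sigma$ with a general hyperplane section. The Hodge index theorem on that section gives $\Sigma\cdot C<0$, so $\chi(\cO_\Sigma,\cO_C)\neq0$. But the corresponding objects on $X$ are supported on a curve, so their Euler pairing is zero.

Let $\cA_X$ and $\cA_Y$ be the categories of sheaves supported on finitely many fibres. Put $\mu_0=1/(\omega\cdot F)$. Let $\cA^\sharp$ be the tilt of $\cA_X$ generated by the stable sheaves of slope at most $\mu_0$ and the objects $E[-1]$ with $E$ stable of slope greater than $\mu_0$.

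\begin{lem}\label{lem:heart}
We have $\Psi(\cA^\sharp)=\cA_Y$.
\end{lem}
\begin{proof}
Let $E\in\cA_X$ be stable. The groups $\Hom(\Psi E,\cO_y[i])=\Ext^i(E,P_y)$ vanish unless $0\leq i\leq3$. If $E$ has slope greater than $\mu_0$, they vanish for $i=0$. If it has smaller slope, they vanish for $i=3$, by Serre duality. If it has slope $\mu_0$ and is not one of the $P_y$, they vanish for both.

In these three cases $\Psi E$ is locally a complex of free modules in degrees $[-3,-1]$, $[-2,0]$ and $[-2,-1]$ respectively. Its cohomology is supported in codimension at least two. By the acyclicity lemma, it has cohomology only in the top degree in the first two cases, and none in the third. So the third case does not occur, and $\Psi(\cA^\sharp)\subset\cA_Y$. An inclusion between hearts of bounded t-structures is an equality.
\end{proof}

\subsection{End of the proof}

Let $\gamma=(\beta,m)$, with $\beta$ vertical, satisfy
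\begin{equation}\label{eq:good}
\gcd(\omega\cdot\beta,m)=1,\qquad \omega\cdot\beta\neq m\,\omega\cdot F .
\end{equation}
Let $\varepsilon$ be the sign of $\omega\cdot\beta-m\,\omega\cdot F$, and write $\Psi(\varepsilon\gamma)=(\beta',m')$. Then $\beta'\neq0$, because $\gamma$ is not proportional to $\gamma_0$. We claim that $n_\beta$ equals the invariant $n_{\beta'}(Y)$ if $\beta'$ is effective, and is zero otherwise.

The heart $\cA^\sharp$ is obtained by rotating the stability condition on $\cA_X$ with central charge $-m+\iu\,\omega\cdot\beta$ until $\gamma_0$ has the largest phase. Rotation does not change the stable or semistable objects. So $M(\gamma)$ parametrizes the stable objects of $\cA^\sharp$ of class $\varepsilon\gamma$, and there are no strictly semistable ones. For this class, stability means that $\theta<0$ on all non-zero proper subobjects. Here $\theta$ is the rational combination of $m$ and $\omega\cdot\beta$ with $\theta(\gamma)=0$ and $\theta(\gamma_0)=1$.

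On $Y$ the form $\theta$ takes the value $1$ on a point. So $\theta(E')=\chi(E')-\ell\cdot[E']$ for some $\ell\in H^2(Y,\Q)$, where $[E']$ is the curve class. Choose a line bundle $L$ such that $\ell+c_1(L)$ is ample. A sheaf $E'$ of class $(\beta',m')$ is then stable, or semistable, for $\theta$ exactly when $E'\otimes L$ is so for the polarization $\ell+c_1(L)$.

A Fourier--Mukai transform which takes each member of a flat family to a sheaf takes the family to a flat family. By Lemma \ref{lem:heart}, $M(\gamma)$ is therefore isomorphic to the moduli space of stable sheaves on $Y$ of class $(\beta',m'+L\cdot\beta')$. This class is not a proper multiple of the class of a sheaf, since $\gamma$ is indivisible by \eqref{eq:good}. The claim follows from \eqref{eq:count} and Proposition \ref{prop:katz}.

Adding $2\gamma_0$ to $\gamma$ changes neither $\varepsilon$ nor $\beta'$, because $\Psi(\gamma_0)$ is the class of a point. So $n_\beta=n_{\beta+2F}$ as soon as we find $m$ for which both $(\beta,m)$ and $(\beta+2F,m+2)$ satisfy \eqref{eq:good}. If $\omega\cdot\beta$ or $\omega\cdot(\beta+2F)$ is zero, take $m=-1$. Otherwise take a large $m$ which is not congruent to $0$ or $-2$ modulo any prime dividing one of these two numbers. \qed

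\section{Proof of Theorem \ref{thm:vanish}}\label{sec:vanish}

\subsection{Kronecker--Eisenstein series}

Define an even function of $z\in\C$ by
\[
\Lambda(z)=\sum_{m\geq1}\frac{1+2\pi m|\Im z|}{m^3}\,e^{-2\pi m|\Im z|}\cos(2\pi m\Re z).
\]
Then $\Lambda(0)=\zeta(3)$. For $\Im z>0$, the value $\Lambda(z)$ is the real part of $\Li_3(e^{2\pi\iu z})+2\pi(\Im z)\Li_2(e^{2\pi\iu z})$. For $z=\xi\sigma+\eta$ with $\xi,\eta$ real, put
\[
\cE(\sigma,z)=\sum_{(m,n)\neq(0,0)}\frac{v^2\,e^{2\pi\iu(m\eta-n\xi)}}{|m\sigma+n|^4},\qquad v=\Im\sigma>0 .
\]
This is invariant under the usual action of $\SL_2(\Z)\ltimes\Z^2$ on $(\sigma,z)$. We need the classical expansion (see Zagier \cite{Zagier})
\begin{equation}\label{eq:kronecker}
\cE(\sigma,z)=v^2\,b(\xi)+\frac\pi v\sum_{k\in\Z}\Lambda(z+k\sigma),\qquad b(\xi)=\sum_{n\neq0}\frac{e^{2\pi\iu n\xi}}{n^4}.
\end{equation}
The first term comes from $m=0$. The second comes from Poisson summation in $n$, using
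\[
\int_\R\frac{e^{-2\pi\iu\kappa x}}{(x^2+a^2)^2}\,dx=\frac\pi{2a^3}(1+2\pi a|\kappa|)e^{-2\pi a|\kappa|}
\]
with $a=|m|v$ and $\kappa=\xi+k$.

Between consecutive integers, $b$ is a quartic polynomial. So $\cE$ is real-analytic where $\xi\notin\Z$, and by invariance wherever $z\notin\Z+\Z\sigma$. The function $\cE(\sigma,0)$ is real-analytic too.

\subsection{The Hodge norm at infinity}

Let $A$ be the pull-back of a very ample class on $B$. Then $A^2$ is a positive multiple of $F$, and $A^3=0$. An effective class $\beta$ has $A\cdot\beta=0$ exactly when it is vertical. Let $\Pi^{\ver}$ be obtained from $\Pi$ by deleting the terms with $A\cdot\beta>0$.

Let $w$ range over a small polydisc in $\cD$ transverse to $A$, and put $\tau=w+A\log x/2\pi\iu$. This is a continuation as in Lemma \ref{lem:boundary}, with $N$ the cup product by $-A$. Near the resulting point $p\in D$, the function $-\Omega_1=cA\log s/2\pi\iu-\tOmega_1$ takes values in $\cD$. The identity $\Omega=\Pi(-\Omega_1)$ holds on the image of $g$, so it holds on a punctured neighbourhood of $p$. Letting $s\to0$, we find
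\begin{equation}\label{eq:limit}
\tOmega|_D=\Pi^{\ver}(\tau)\quad\text{near }p,\qquad\text{where from now on }\tau=-\tOmega_1|_D .
\end{equation}
Modulo $\C A$, these values of $\tau$ fill an open set, and $y=\Im\tau$ is positive on vertical curves.

A direct computation, with the conventions \eqref{eq:extend}, gives
\begin{equation}\label{eq:norm}
K(\tau):=\frac\iu4\int_X(\Pi^{\ver})^\vee\,\overline{\Pi^{\ver}}
=\frac{y^3}3+\frac1{16\pi^3}\sum_{\beta\text{ vertical}}n_\beta\,\Lambda(\tau\cdot\beta)+\Im\delta .
\end{equation}
Indeed, the left side is $y^3/3-y\cdot\Re d\phi^{\ver}+\Im(\phi^{\ver}+\delta)$, and the Gamma class supplies the term $\beta=0$ of the sum.

For real $\lambda$ we have $e^{\iu\lambda N}\Pi^{\ver}(\tau)=\Pi^{\ver}(\tau+\iu\lambda A)$, and
\[
K(\tau+\iu\lambda A)=\lambda^2A^2y+\lambda Ay^2+K(\tau).
\]
Let $\Theta$ be the critical value of this quadratic polynomial divided by its leading coefficient:
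\[
\Theta=\frac{K(\tau)}{A^2y}-\frac{(Ay^2)^2}{4(A^2y)^2}.
\]
By \eqref{eq:pairing}, we can define $\Theta$ along all of $D^\circ$ from the polynomial $Q(e^{\iu\lambda N}\tOmega,\overline{e^{\iu\lambda N}\tOmega})$. Its leading coefficient never vanishes, because $\tOmega$ spans the $(3,2)$-part of the rank-two polarized Hodge structure $U/\ker N^2$. The result is unchanged by scalars, by $\exp(\C N)$ and by monodromy. So $\Theta$ is a single-valued real-analytic function on $D^\circ$.

Put $\sigma=2\tau\cdot F$ and $v=\Im\sigma$, so that $A^2y=av$ for a constant $a>0$. By Theorem \ref{thm:periodic}, $n_\beta$ is a function of the vertical class $\beta$ modulo $2F$. Only finitely many cosets have $n_\beta\neq0$, since each of them contains a class of bounded degree which is zero or effective. Let $I$ be a set of representatives of these cosets, with $0$ representing its own coset if that occurs.

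For non-zero $\beta\in I$, each class $\beta+2kF$ is effective up to sign. So $y\cdot\beta/v$ is not an integer near $p$. Substituting \eqref{eq:kronecker} in \eqref{eq:norm}, we obtain
\begin{equation}\label{eq:key}
\Theta-\frac1{16\pi^4a}\sum_{\beta\in I}n_\beta\,\cE(\sigma,\tau\cdot\beta)=\frac{R(y)}{v^2}+\frac{\Im\delta}{av}
\end{equation}
near $p$, where $R$ is a homogeneous quartic polynomial invariant under translation by $A$.

\subsection{Monodromy along the boundary}

\begin{lem}\label{lem:vertical}
If $h\in H^2(X)$ satisfies $Ah=0$ in $H^4(X)$, then $h\cdot\beta=0$ for all vertical $\beta$. Equivalently, vertical classes lie in $A\cdot H^2(X)$.
\end{lem}
\begin{proof}
The decomposition theorem \cite{BBD} gives $R\pi_*\Q[3]\cong P_{-1}[1]\oplus P_0\oplus P_1[-1]$, with $P_i$ pure perverse sheaves and $P_{-1}\cong P_1$. So
\[
H^2(X)=H^0(B,P_{-1})\oplus H^{-1}(B,P_0)\oplus H^{-2}(B,P_1).
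\]
By hard Lefschetz, $A$ is injective on the last two summands, so $h$ lies in the first. Its restriction to a fibre $X_b$ lies in the stalk $\mathcal H^0(P_{-1})_b\cong\mathcal H^0(P_1)_b$. The latter is a summand of $H^4(X_b)=0$.
\end{proof}

Identify rational cycles with classes $\alpha\in H^{\ev}(X,\Q)$, the period being $\int_X\Pi\alpha$. The monodromy along $D^\circ$ preserves the subspaces
\[
V_1=\im A^2,\qquad V_2=\ker A\cap\im A,\qquad V_3=\ker A+\im A .
\]

The space $V_1$ is spanned by $\pt$ and $2F$, whose periods are $1$ and $-\sigma$. It is dual to the polarized variation $U/\ker N^2$. So the period over $\pt$ never vanishes and $\Im\sigma>0$ on all branches over $D^\circ$.

The space $V_2$ is spanned by $\pt$ and the classes $Ah$ with $h\cdot F=0$. It contains all vertical classes, by Lemma \ref{lem:vertical}. The quotient $V_2/V_1$ carries the non-degenerate invariant form $(Ah,Ah')\mapsto Ahh'$. This is negative definite, by the Hodge index theorem on a smooth surface in $|A|$. So the monodromy acts on $V_2/V_1$ through a finite group.

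Hence a subgroup of finite index in the monodromy group acts on $\Z\,\pt+2\Z F$ through $\SL_2(\Z)$, and moves each $\beta\in I$ by an element of this lattice. It acts on the pairs $(\sigma,\tau\cdot\beta)$ through $\SL_2(\Z)\ltimes\Z^2$. So it preserves the left side of \eqref{eq:key}.

This subgroup contains an element $T$ that acts on $\sigma$ by a matrix with bottom row $(k,l)$, where $k\neq0$. Otherwise $e^{2\pi\iu\sigma}$ would be a bounded non-constant holomorphic function on a finite cover of the quasi-projective variety $D^\circ$.

Finally, $V_3$ is the sum of $H^4$, $H^6$, $\Q A$ and the kernel of $A$ on $H^2$. By Lemma \ref{lem:vertical} and \eqref{eq:limit}, the periods of $\tOmega|_D$ over cycles in $V_3$ are polynomials in $\tau$ with rational coefficients. So continuation along $T$ replaces $\tau$ by $\rho(\tau)$, where $\rho$ is a real polynomial map divided by $k\sigma+l$.

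\subsection{End of the proof}

Both sides of \eqref{eq:key} are real-analytic on the universal cover of $D^\circ$, away from the proper complex analytic subset where $\tau\cdot\beta\in\Z+\Z\sigma$ for some non-zero $\beta\in I$. So the identity survives continuation along $T$. The left side returns to itself, while $v$ becomes $v/|k\sigma+l|^2$. Therefore
\[
\frac{|k\sigma+l|^4\,R(\Im\rho(\tau))-R(y)}{v^2}+\frac{\Im\delta}{av}\bigl(|k\sigma+l|^2-1\bigr)=0 .
\]
This equation is invariant under translation of $\tau$ by $\C A$, because $T$ commutes with $N$. So it holds on an open subset of $H^2(X,\C)$. It is a rational identity in $\Re\tau$ and $\Im\tau$, so it holds wherever it is defined.

Put $\tau=x+\iu\epsilon y$, with $x$ and $y$ general real classes, and let $\epsilon\to0$. Since $\rho$ is real, $\Im\rho(\tau)=O(\epsilon)$, and the first term is $O(\epsilon^2)$. Since $k\neq0$, the second term is asymptotic to a non-zero multiple of $\Im\delta/\epsilon$ unless $\Im\delta=0$. Hence $\Im\delta=0$, and so $\delta=0$. \qed

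\section{Flops and conifold transitions}\label{sec:transition}

In this section we prove Theorem \ref{thm:transition}, and then the lemma on equidimensional models. Let $X\to X_0$ be the small contraction involved, and let $\omega_0$ be the pull-back of an ample class on $X_0$.

\subsection{Flops}

Let $X^+$ be the flop, and identify the curve classes and the divisor classes of $X$ and $X^+$. We use the following facts from Li and Ruan \cite[Theorem A and its corollaries]{LR}. The Euler numbers agree, and so do the invariants $N_\beta$ with $\omega_0\cdot\beta>0$. Only finitely many contracted classes $\beta>0$ have $n_\beta\neq0$, and for contracted classes $n_{-\beta}(X^+)=n_\beta(X)$. The cubic form of $X^+$ is $\tau^3-\sum n_\beta(\tau\cdot\beta)^3$, summed over these classes. In particular, \eqref{eq:star} holds for $X$ exactly when it holds for $X^+$.

Choose $\omega$ with $\iu\omega\in\cD$, and choose $m$ so that $m\omega_0-\omega$ is ample on $X^+$. If $\omega_0\cdot\beta>0$ and $N_\beta\neq0$, then $\beta$ is effective on both threefolds, so $\omega\cdot\beta<m\omega_0\cdot\beta$. Hence the part of $\phi$ with $\omega_0\cdot\beta>0$ converges on the tube $\mathcal T$ over a small ball around $2m\omega_0$. This tube meets the domains $\cD$ of both $X$ and $X^+$.

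The rest of $\phi$ is a constant plus a finite sum of trilogarithms. It continues to the complement in $\mathcal T$ of the hyperplanes $\tau\cdot\beta\in\Z$, and its branches differ by rational polynomials of degree at most two. So this complement is a continuation of $\Pi$. We have
\[
\Li_3(e^{2\pi\iu z})-\Li_3(e^{-2\pi\iu z})=-\frac{(2\pi\iu)^3}6\Bigl(z^3-\frac32z^2+\frac12z\Bigr),\qquad 0<\Re z<1 .
\]
Thus every branch of $\cF$ on the side of $X^+$ differs from the function $\cF$ of $X^+$ by a rational polynomial of degree at most two. Such a polynomial does not affect the $\Q$-span of \eqref{eq:components}. By Lemma \ref{lem:continue}, a mirror of $X$ is therefore a mirror of $X^+$ over another ball, with the same defect.

\subsection{Conifold smoothings}

Let $C_1,\dots,C_k$ be the contracted curves, and let $L\subset H^2(X,\C)$ be their annihilator. They contribute $\sum_j\Li_3(q^{C_j})$ to the Gromov--Witten series, so $X$ satisfies \eqref{eq:star}. We have $H^2(X',\C)=L$, compatibly with cubic forms, and $\chi(X)=\chi(X')+2k$. By \cite[Theorem B]{LR}, each invariant $N_{\beta'}(X')$ is the sum of the $N_\beta(X)$ over the classes $\beta$ lying above $\beta'$.

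Flopping all the $C_j$ gives a projective threefold, so the convergence on $\mathcal T$ proved above applies. Near $z=0$, the function $\Li_3(e^z)+\frac12z^2\log(-z)$ is holomorphic, with value $\zeta(3)$ at $0$. So near $2m\iu\omega_0\in L$,
\[
\Pi(\tau)=(\text{holomorphic})-\frac1{2\pi\iu}\sum_j(\tau\cdot C_j)\log(\tau\cdot C_j)\,C_j .
\]
Define $N(u)=\sum_j(u_1\cdot C_j)C_j$. The real quadratic form $\sum_j(h\cdot C_j)^2$ is semidefinite. So $\im N$ is the span of the $C_j$, and $\ker N$ is defined by $u_1\in L$. Thus $\ker N/\im N=H^{\ev}(X',\C)$.

Modulo $\im N$, the vector $\Pi$ is holomorphic. Its restriction to $L$ is the function $\Pi_\delta$ of $X'$, because
\[
-\tfrac12\chi(X)\zeta(3)+k\Li_3(1)=-\tfrac12\chi(X')\zeta(3).
\]

Blow up $L$. Take a chart at a point of the exceptional divisor $\{x=0\}$ near the normal direction of $\omega$. The chart meets $\cD$, and each $\tau\cdot C_j$ is a unit times $x$ there. So Lemma \ref{lem:boundary} applies with this $N$. Near the resulting point $p\in D$, the function $\tau=-\tOmega_1$ is holomorphic. The congruence $\tOmega\equiv\Pi(\tau)$ modulo $\im N$ holds on the image of $g$, hence near $p$.

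We have $\tau(p)\in L$, so $N\tOmega(p)=0$. The limit Hodge numbers are constant along $D^\circ$, so $N\tOmega=0$ along $D^\circ$. Hence $\tau$ maps a neighbourhood of $p$ in $D$ into $L$. Its image contains an open set, because the exceptional divisor surjects onto $L$. So it is a submersion on some ball. The polarized variation $\ker N/\im N$ on $D^\circ$ is therefore a mirror of $X'$, with periods $\cP_\delta$. This completes the proof of Theorem \ref{thm:transition}. \qed

\subsection{Equidimensional models}

The last ingredient of Theorem \ref{thm:fibred} is known (compare Grassi \cite{Grassi}). We include a short proof.

\begin{lem}\label{lem:equidim}
Let $X$ be a Calabi--Yau threefold birational to one with a genus-one fibration. Then $X$ is connected by flops to a Calabi--Yau threefold with an equidimensional genus-one fibration.
\end{lem}
\begin{proof}
Birational Calabi--Yau threefolds are connected by flops, and flops preserve smoothness in dimension three \cite{Kollar}. So we may assume that $X$ itself has a fibration $\pi\colon X\to B$.

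Suppose that a prime divisor $\Sigma$ maps to a point. Its valuation restricts to a divisorial valuation of $\C(B)$. This is given by an exceptional curve on some smooth surface $B'$ birational over $B$. Choose a very ample divisor on $B'$ equal to a pull-back from $B$ minus a positive combination of all the exceptional curves. Its pull-back by $X\dashrightarrow B'$ is a linear system $M$ without fixed components. Over $B$ it is linearly equivalent to $-\Sigma'$, where $\Sigma'\geq\Sigma$ is an effective divisor that maps to points.

Run the minimal model program for $(X,\epsilon M)$ over $B$. Every step is a flop, since $M$ has no fixed components. By log abundance \cite{KMM}, the program ends with $M$ semiample over $B$. So $M$ defines a genus-one fibration over a surface $B''$ with a birational morphism to $B$. This morphism is not an isomorphism, because $\Sigma'$ is not $\Q$-linearly equivalent to a pull-back from $B$. The Picard number of the base has therefore increased. It is bounded by $r$, so the process stops.
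\end{proof}

\begin{thebibliography}{99}

\bibitem{AGIS} M. Abouzaid, S. Ganatra, H. Iritani and N. Sheridan, \emph{The Gamma and Strominger--Yau--Zaslow conjectures: a tropical approach to periods}, Geom. Topol. 24 (2020).

\bibitem{Andre} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992).

\bibitem{BK} V. Batyrev and M. Kreuzer, \emph{Constructing new Calabi--Yau 3-folds and their mirrors via conifold transitions}, Adv. Theor. Math. Phys. 14 (2010).

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{Bridgeland} T. Bridgeland, \emph{Hall algebras and curve-counting invariants}, J. Amer. Math. Soc. 24 (2011).

\bibitem{BM} T. Bridgeland and A. Maciocia, \emph{Fourier--Mukai transforms for K3 and elliptic fibrations}, J. Algebraic Geom. 11 (2002).

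\bibitem{CdOGP} P. Candelas, X. de la Ossa, P. Green and L. Parkes, \emph{A pair of Calabi--Yau manifolds as an exactly soluble superconformal theory}, Nuclear Phys. B 359 (1991).

\bibitem{CFKM} P. Candelas, A. Font, S. Katz and D. Morrison, \emph{Mirror symmetry for two parameter models II}, Nuclear Phys. B 429 (1994).

\bibitem{Chow} C. H. Chow, \emph{Gamma conjecture I for flag varieties}, arXiv:2501.13221.

\bibitem{CKS} C. F. Cota, A. Klemm and T. Schimannek, \emph{Topological strings on genus one fibered Calabi--Yau 3-folds and string dualities}, J. High Energy Phys. (2019).

\bibitem{Deligne} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in Discrete groups in geometry and analysis, Progr. Math. 67 (1987).

\bibitem{DIW} A. Doan, E. Ionel and T. Walpuski, \emph{The Gopakumar--Vafa finiteness conjecture}, arXiv:2103.08221.

\bibitem{vEvS} C. van Enckevort and D. van Straten, \emph{Monodromy calculations of fourth order equations of Calabi--Yau type}, in Mirror symmetry V (2006).

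\bibitem{Grassi} A. Grassi, \emph{Log contractions and equidimensional models of elliptic threefolds}, J. Algebraic Geom. 4 (1995).

\bibitem{GGK} M. Green, P. Griffiths and M. Kerr, \emph{N\'eron models and boundary components for degenerations of Hodge structure of mirror quintic type}, Contemp. Math. 465 (2008).

\bibitem{HM} J. Harvey and G. Moore, \emph{Algebras, BPS states, and strings}, Nuclear Phys. B 463 (1996).

\bibitem{Hosono} S. Hosono, \emph{Central charges, symplectic forms, and hypergeometric series in local mirror symmetry}, in Mirror symmetry V (2006).

\bibitem{HT} Y.-C. Huang and W. Taylor, \emph{On the prevalence of elliptic and genus one fibrations in toric hypersurface Calabi--Yau manifolds}, J. High Energy Phys. (2020).

\bibitem{Iritani:periods} H. Iritani, \emph{Quantum cohomology and periods}, Ann. Inst. Fourier 61 (2011).

\bibitem{Iritani:Fano} H. Iritani, \emph{Mirror symmetric Gamma conjecture for Fano and Calabi--Yau manifolds}, arXiv:2307.15940.

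\bibitem{JS} D. Joyce and Y. Song, \emph{A theory of generalized Donaldson--Thomas invariants}, Mem. Amer. Math. Soc. 217 (2012).

\bibitem{Katz} S. Katz, \emph{Genus zero Gopakumar--Vafa invariants of contractible curves}, J. Differential Geom. 79 (2008).

\bibitem{KMM} S. Keel, K. Matsuki and J. McKernan, \emph{Log abundance theorem for threefolds}, Duke Math. J. 75 (1994).

\bibitem{Kollar} J. Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989).

\bibitem{LLW} Y.-P. Lee, H.-W. Lin and C.-L. Wang, \emph{Towards $A+B$ theory in conifold transitions for Calabi--Yau threefolds}, J. Differential Geom. 110 (2018).

\bibitem{LR} A.-M. Li and Y. Ruan, \emph{Symplectic surgery and Gromov--Witten invariants of Calabi--Yau 3-folds}, Invent. Math. 145 (2001).

\bibitem{Morrison} D. Morrison, \emph{Mathematical aspects of mirror symmetry}, arXiv:alg-geom/9609021.

\bibitem{OS} G. Oberdieck and J. Shen, \emph{Curve counting on elliptic Calabi--Yau threefolds via derived categories}, J. Eur. Math. Soc. 22 (2020).

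\bibitem{Pardon} J. Pardon, \emph{Universally counting curves in Calabi--Yau threefolds}, arXiv:2308.02948.

\bibitem{Rosenlicht} M. Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956).

\bibitem{Schmid} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).

\bibitem{Toda} Y. Toda, \emph{Stability conditions and curve counting invariants on Calabi--Yau 3-folds}, Kyoto J. Math. 52 (2012).

\bibitem{Y1} Y. Yamamoto, \emph{Period integrals of hypersurfaces via tropical geometry}, Int. Math. Res. Not. (2024).

\bibitem{Y2} Y. Yamamoto, \emph{Lifts of cycles in tropical hypersurfaces and the Gamma conjecture}, arXiv:2602.08666.

\bibitem{Zagier} D. Zagier, \emph{The Bloch--Wigner--Ramakrishnan polylogarithm function}, Math. Ann. 286 (1990).

\end{thebibliography}

\end{document}
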